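\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{Sharp Constants for Pricing from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller sees $m$ independent samples from a buyer's value distribution and then posts a price. Huang, Mansour, and Roughgarden showed that $\tilde\Theta(\eps^{-3/2})$ samples yield a $1-\eps$ fraction of the optimal revenue when the distribution has a monotone hazard rate (MHR). Jin, Tang, Wang, and Zhang recently removed the logarithmic gap. We determine the sample complexity up to a factor of $1+o(1)$.

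Our first results concern success with probability $1-\delta$. As $\eps$ and $\delta$ tend to zero, at any relative speed, the sample complexity is asymptotic to $\frac{3\sqrt6\,e}{16}\eps^{-3/2}\ln\frac1\delta$ for MHR distributions and to $\frac{2^{14}}{3^9}\eps^{-3}\ln\frac1\delta$ for regular distributions. We also find the constant for every class of $\alpha$-strongly regular distributions. These bounds require new pricing strategies: for MHR distributions, the empirical reserve needs at least $8/\sqrt3\approx4.62$ times the optimal number of samples.

We then turn to expected revenue. The best guarantee for MHR distributions is $1-(\gamma+o(1))(e/m)^{2/3}$, where $\gamma$ is the value of a game against Brownian noise. The same $\gamma$ governs every $\alpha>0$. We have no closed form for it, but we prove that $0.135<\gamma<0.396$.
\end{abstract}

\section{Introduction}

How much data does a seller need in order to choose a good price? In the simplest version of this question there is one buyer, whose value is drawn from an unknown distribution $D$. The seller observes $m$ further draws from $D$ and makes a take-it-or-leave-it offer. Her revenue is compared with that of a seller who knows $D$.

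Huang, Mansour, and Roughgarden~\cite{HMR} found the polynomial rate for the standard classes of distributions. Their main theorem concerns MHR and strongly regular distributions. It shows that the \emph{empirical reserve}, the best price for the sample itself, is $(1-\eps)$-approximate with $O(\eps^{-3/2}\log\eps^{-1})$ samples, while every strategy needs $\Omega(\eps^{-3/2})$. Jin, Tang, Wang, and Zhang~\cite{JTWZ} sharpened the analysis. For failure probability $\delta$, they obtained $\Theta(\eps^{-3/2}\log\delta^{-1})$ for MHR distributions and $\Theta(\eps^{-3}\log\delta^{-1})$ for regular distributions.

Bounds of this form leave the amount of data uncertain by a constant factor. They also cannot say whether the empirical reserve uses its data efficiently. This paper determines the leading constants and shows that, at high confidence, it does not.

\subsection{Our Results}

The \emph{loss} of a price is the fraction of the optimal revenue that it gives up. A price is \emph{$\eps$-optimal} if its loss is at most $\eps$. For $\alpha\in[0,1]$, let $\D_\alpha$ be the class of $\alpha$-strongly regular distributions, so that $\D_1$ is the MHR class and $\D_0$ is the regular class. We study two quantities, both optimized over all randomized strategies.
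\begin{itemize}
\item $m_\alpha(\eps,\delta)$ is the least number of samples with which an $\eps$-optimal price can be found with probability at least $1-\delta$ for every $D\in\D_\alpha$.
\item $\ell_\alpha(m)$ is the optimal worst-case expected loss over $\D_\alpha$ with $m$ samples. Thus $1-\ell_\alpha(m)$ is the best approximation guarantee in the sense of~\cite{HMR}.
\end{itemize}
For $\alpha>0$, put
\[
q_\alpha=\alpha^{1/(1-\alpha)},\qquad \kappa_\alpha=\frac1{q_\alpha\sqrt\alpha},\qquad\text{with }q_1=1/e\text{ and }\kappa_1=e .
\]

\begin{theorem}\label{thm:pac}
Fix $\alpha\in(0,1]$. As $(\eps,\delta)\to(0,0)$, with no relation imposed between $\eps$ and $\delta$,
\[
m_\alpha(\eps,\delta)=(1+o(1))\,\frac{3\sqrt6}{16}\,\kappa_\alpha\,\frac{\ln(1/\delta)}{\eps^{3/2}}
\qquad\text{and}\qquad
m_0(\eps,\delta)=(1+o(1))\,\frac{2^{14}}{3^9}\,\frac{\ln(1/\delta)}{\eps^{3}} .
\]
\end{theorem}

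The strategies that attain these bounds are deterministic and do not depend on $\delta$. For every $\alpha>0$, the empirical reserve needs at least $8/\sqrt3-o(1)$ times as many samples (Theorem~\ref{thm:erm}).

\begin{theorem}\label{thm:exp}
Let $\gamma$ be the absolute constant of Definition~\ref{def:game}. Then $0.135<\gamma<0.396$, and for every $\alpha\in(0,1]$, as $m\to\infty$,
\[
\ell_\alpha(m)=(\gamma+o(1))\,(\kappa_\alpha/m)^{2/3}.
\]
\end{theorem}

In other words, the $\tilde\Theta(\eps^{-3/2})$ of~\cite{HMR} is $(1+o(1))\gamma^{3/2}\kappa_\alpha\eps^{-3/2}$. For MHR distributions the coefficient lies between $0.13$ and $0.68$. Table~\ref{tab} collects the results. We leave open a closed form for $\gamma$, the leading constants for fixed $\delta$, and the analogue of Theorem~\ref{thm:exp} for $\alpha=0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|}
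\hline
Class & Criterion & Rate & Leading constant\\
\hline
MHR & probability $1-\delta$ & $\eps^{-3/2}\ln\delta^{-1}$ & $3\sqrt6\,e/16\approx1.248$\\
$\alpha$-strongly regular & probability $1-\delta$ & $\eps^{-3/2}\ln\delta^{-1}$ & $3\sqrt6\,\kappa_\alpha/16$\\
Regular & probability $1-\delta$ & $\eps^{-3}\ln\delta^{-1}$ & $2^{14}/3^9\approx0.832$\\
\hline
MHR & expectation & $\eps^{-3/2}$ & $e\,\gamma^{3/2}$\\
$\alpha$-strongly regular & expectation & $\eps^{-3/2}$ & $\kappa_\alpha\gamma^{3/2}$\\
\hline
\end{tabular}
\caption{Samples needed for loss $\eps$. For the rates see \cite{DRY,HMR,JTWZ}. The last column is new.}
\label{tab}
\end{table}

\subsection{Technical Highlights}

First, the empirical reserve benefits from the curvature of the revenue function, but it never uses the fact that this curvature must be present. Our strategy does. If a price $p$ is too high, then the revenue has dropped between some $x<p$ and $p$, and the MHR condition forces it to keep dropping beyond $p$. Samples above $p$ can therefore refute the hypothesis that $p$ is too high. We post the lowest price for which this hypothesis survives. The analysis needs only one good event, anchored at the monopoly price, and it takes no union bound over prices.

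Second, for regular distributions the hard instances differ only in their top $O(\eps)$ quantiles, and there the noise level depends strongly on the quantile. The constant $2^{14}/3^9$ comes from solving a weighted variational problem over pairs of concave functions.

Third, the expected loss depends on typical fluctuations rather than rare ones. After rescaling, the empirical revenue near the monopoly price looks like a strongly concave function plus a Brownian motion. The main difficulty in making this exact is that the rescaled functions can be arbitrarily steep, so they do not form a compact family. A small pilot sample reduces the problem to a compact one.

\subsection{Further Related Work}

Pricing from samples was studied by Dhangwatnotai, Roughgarden, and Yan~\cite{DRY} and by Cole and Roughgarden~\cite{CR}, who introduced strong regularity. Guo, Huang, and Zhang~\cite{GHZ} treat many bidders, up to logarithmic factors. The papers closest to ours are~\cite{HMR,JTWZ}. The idea of exploiting correlated errors at nearby prices is from~\cite{HMR}, as is the reduction from pricing to testing. A maximal inequality around the monopoly price is used in~\cite{JTWZ}. Our Lemma~\ref{lem:anchor} is a version of it with a linear boundary and a sharp exponent.

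Guarantees for a small number of samples appear in~\cite{HMR,BGMM,ABB}. Kleer, van Leeuwaarden, and Noordenbos~\cite{KLN} obtain exact MHR guarantees against a different benchmark, personalized pricing. Hanneke et al.~\cite{HKMV} study learning curves for a fixed distribution.

We also use several ideas from statistics. Building an estimator from one-sided tests follows Donoho and Liu~\cite{DL}, and the form of our test resembles the max--min formula of isotonic regression. Van Parys and Zwart~\cite{vPZ} show that two-point bounds give sharp high-confidence constants in mean estimation. Our change of measure is the usual argument for Chernoff's testing exponent, and the compactness argument in Appendix~\ref{app:reg} is modeled on Strassen's~\cite{Str}. Section~\ref{sec:exp} follows Le Cam's method of limit experiments (see~\cite{vdV}) in the cube-root setting of Kim and Pollard~\cite{KP}.

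\section{Preliminaries}

All distributions are on $[0,\infty)$ and have no atoms. We write $S(p)=\Pr[v\ge p]$, $R(p)=pS(p)$, and $R^*=\sup_pR(p)$. The loss of $p$ is $L(p)=1-R(p)/R^*$. The empirical versions of $S$ and $R$ are $\hat S$ and $\hat R$. Implied constants, and constants called $c$ or $C$, may depend on $\alpha$ but not on $D$.

Let $\lambda=1-\alpha$ and
\[
\Gamma(s)=(s^{-\lambda}-1)/\lambda,
\]
with $\Gamma(s)=-\ln s$ when $\lambda=0$, and $\Gamma(0)=\infty$. We define $\D_\alpha$ as the class of distributions for which $\Gamma\circ S$ is convex. This is the usual condition $\phi'\ge\alpha$ on the virtual value $\phi(v)=v-S(v)/f(v)$, stated without smoothness. Indeed, for a smooth density $f$ we have $(\Gamma\circ S)''=S^{-\lambda}(f/S)^2(\phi'-\alpha)$. Multiplying $S$ by a positive constant preserves the convexity, and the classes shrink as $\alpha$ grows.

For a regular distribution $1/S$ is convex. Hence $R^*<\infty$, and the $\eps$-optimal prices form a closed interval. The \emph{revenue curve} $\rho(q)=q\cdot\sup\{p:S(p)\ge q\}$ is concave, and $R(p)=\rho(S(p))$ whenever $0<S(p)<1$. For $\alpha>0$ we have $R(p)\to0$ as $p\to\infty$, so a monopoly price $p^*$ exists. The next lemma is essentially known~\cite{HMS,CR,HMR}.

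\begin{lemma}\label{lem:basic}
Let $\alpha>0$ and $D\in\D_\alpha$, scaled so that $p^*=1$. Then $S(1)\ge q_\alpha$ and $L(p)\ge c\min\{(p-1)^2,1\}$.
\end{lemma}

\begin{proof}
The convex function $\Gamma(S(p)/S(1))$ lies above $\Gamma(1/p)$ and touches it at $p=1$, where the latter has slope $1$. So $\Gamma(S(p)/S(1))\ge p-1$. Setting $p=0$ gives the first claim. We also get $L(p)\ge1-p\,\Gamma^{-1}(p-1)$. The right side decreases on $[0,1]$ and increases afterwards. At $p=1$ it has value $0$ and second derivative $\alpha$.
\end{proof}

The sample quantiles $U_i=S(v_i)$ are uniform on $[0,1]$. If $\hat U$ is their empirical distribution function, then almost surely $\hat S(p)=\hat U(S(p))$ for all $p$.

\begin{lemma}\label{lem:line}
Let $q_0\in[0,1]$, $a>0$, and $0<b<1$. With probability at least $1-8e^{-2mab/(1+b)}$,
\[
|\hat U(q)-\hat U(q_0)-(q-q_0)|\le a+b|q-q_0|\qquad\text{for all }q\in[0,1].
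\]
\end{lemma}

\begin{proof}
Fix one side of $q_0$, and let $N(t)$ count the points within distance $t$ on that side. There are two bad events for this side: $N(t)>m((1+b)t+a)$ for some $t$, and $N(t)<m((1-b)t-a)$ for some $t$.

Keep these boundaries, and replace the number of points by a Poisson variable of mean $m$. Each event is monotone in the set of points, and $m$ is a median of this variable. So the original probability is at most twice the new one.

Now $N$ is a Poisson process, and $\exp(\pm zN(t)-mt(e^{\pm z}-1))$ are martingales of mean one. For $z=2b/(1+b)$ we have
\[
e^z-1\le \frac{z}{1-z/2}=(1+b)z,\qquad 1-e^{-z}\ge z(1-z/2)\ge(1-b)z .
\]
On each bad event, the corresponding martingale therefore reaches $e^{zma}$. By the maximal inequality, this has probability at most $e^{-zma}$. Summing over the four events proves the lemma.
\end{proof}

Fix an \emph{anchor} price $p_0$ with $q_0=S(p_0)>0$, and write $\sigma=S/S(p_0)$ and $\hat\sigma=\hat S/\hat S(p_0)$. Let $\Ev(A,B)$ be the event that $\hat S(p_0)\ge q_0/2$ and
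\begin{equation}\label{eq:good}
\hat\sigma(p)\le\sigma(p)+B|\sigma(p)-1|+A\qquad\text{for all }p .
\end{equation}

\begin{lemma}\label{lem:anchor}
Let $0<A\le B\le1/2$ and $0<\beta<B/2$. Then $\Ev(A,B)$ fails with probability at most
\[
8\exp\big(-2mq_0A(B-2\beta)(1-B)\big)+2\exp(-mq_0\beta^2/3).
\]
In particular, taking $\beta=B/4$, it fails with probability at most $10\exp(-mq_0AB/48)$.
\end{lemma}

\begin{proof}
By the Chernoff bound, $|\hat S(p_0)/q_0-1|\le\beta$ except with probability $2e^{-mq_0\beta^2/3}$. Apply Lemma~\ref{lem:line} with $a=(1-\beta)q_0A$ and $b=B-2\beta$, noting that $(1-\beta)/(1+b)\ge1-B$. Dividing its conclusion by $\hat S(p_0)$ gives
\[
\hat\sigma\le\sigma+\frac{b+\beta}{1-\beta}\,|\sigma-1|+A,
\]
and $(b+\beta)/(1-\beta)\le B$.
\end{proof}

We record what \eqref{eq:good} says about revenue. Scale so that $p_0=1$, and suppose that $R(p)=(1-l)R(1)$ with $l\ge0$. Then $p\sigma(p)=1-l$ and $p|\sigma(p)-1|\le l+|p-1|$. So on $\Ev(A,B)$, with $A\le B\le1/2$,
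\begin{equation}\label{eq:rev}
\hat R(p)/\hat R(1)\le1-l/2+2B|p-1|+A .
\end{equation}

\section{High-Confidence Upper Bounds}\label{sec:ub}

\subsection{MHR and $\alpha$-Strongly Regular Upper Bound}

Fix $\alpha\in(0,1]$ and a small $\eps>0$. For $0<x<p<y$, define $G(x,p,y)\in(0,1)$ by
\[
\Gamma\big(G(x,p,y)\big)=\frac{y-x}{p-x}\;\Gamma\Big(\frac{(1-\eps)x}{p}\Big).
\]
This is an extrapolation bound. By convexity, every $D\in\D_\alpha$ with $S(x)>0$ satisfies
\begin{equation}\label{eq:extrap}
R(p)\le(1-\eps)R(x)\quad\Longrightarrow\quad S(y)/S(x)\le G(x,p,y).
\end{equation}

\begin{definition}
Let $A=\frac43\eps-\eps^{5/4}$ and $B=\sqrt{2\alpha\eps/3}$. A price $p>0$ is \emph{suspect} if there is an $x\in(0,p)$ such that
\[
\hat S(y)\le\big((1-B)\,G(x,p,y)+A+B\big)\,\hat S(x)\qquad\text{for all }y>p .
\]
The \emph{extrapolation reserve} is the infimum of the suspect prices.\footnote{Every price above the largest sample is suspect, so the infimum is finite. Both strategies in this section are infima or suprema of Borel families, and hence are universally measurable.}
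\end{definition}

\begin{theorem}\label{thm:ub}
For all small enough $\eps$, all $m$, and all $D\in\D_\alpha$, the extrapolation reserve is $\eps$-optimal except with probability at most
\[
10\exp\Big(-\big(1-O(\eps^{1/4})\big)\frac{16}{3\sqrt6}\cdot\frac{m\,\eps^{3/2}}{\kappa_\alpha}\Big).
\]
\end{theorem}

The proof rests on the following lemma. It says that if $p$ is too \emph{low}, then the conclusion of \eqref{eq:extrap} fails by a definite margin.

\begin{lemma}\label{lem:gap}
Let $D\in\D_\alpha$ and $0<x<p<y$, with $S(y)>0$ and $R(p)\le(1-\eps)R(y)$. Put $d=1-x/y$ and $X=4\eps(1-d)+\alpha d^2/2$. Then $S(y)/S(x)\ge(1+X)\,G(x,p,y)$.
\end{lemma}

\begin{proof}
Assume first that $\lambda>0$. Write $s=S(y)/S(x)$ and $p=(1-\mu)x+\mu y$. Let
\[
P=\Big(\frac p{1-\eps}\Big)^{\lambda},\qquad J=P-(1-\mu)x^\lambda-\mu y^\lambda .
\]
We have $P\ge(1+\lambda\eps)p^\lambda$. Also, the second derivative of $t^\lambda$ on $[x,y]$ is at most $-\lambda\alpha y^{\lambda-2}$. Therefore
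\[
J\ge\lambda\eps p^\lambda+\tfrac12\mu(1-\mu)\lambda\alpha y^\lambda d^2\ge\mu(1-\mu)\,y^\lambda\lambda X,
\]
where the last step uses $(p/y)^\lambda\ge1-d$ and $4\mu(1-\mu)\le1$.

The definition of $G$ rearranges to $x^\lambda G^{-\lambda}=y^\lambda+J/\mu$. Next, multiply the convexity inequality $S(p)^{-\lambda}\le(1-\mu)S(x)^{-\lambda}+\mu S(y)^{-\lambda}$ by $R(y)^\lambda$. This gives $P\le(1-\mu)y^\lambda s^\lambda+\mu y^\lambda$, that is, $y^\lambda s^\lambda\ge x^\lambda+J/(1-\mu)$. Multiplying the two relations,
\[
(s/G)^\lambda\ge\Big(1+\frac J{\mu y^\lambda}\Big)\Big(1+\frac J{(1-\mu)x^\lambda}\Big)\ge1+\frac J{\mu(1-\mu)y^\lambda}\ge1+\lambda X\ge(1+X)^\lambda .
\]
The case $\alpha=1$ follows by letting $\alpha\uparrow1$, since $\D_1\subseteq\D_\alpha$ and $G$ is continuous in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Take the anchor $p^*$ and $\beta=3\eps^{3/4}$ in Lemma~\ref{lem:anchor}. We have $S(p^*)\ge q_\alpha$, $\beta^2/3\ge2AB$, and
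\[
2q_\alpha A(B-2\beta)(1-B)=\big(1-O(\eps^{1/4})\big)\frac{16}{3\sqrt6}\cdot\frac{\eps^{3/2}}{\kappa_\alpha}.
\]
So $\Ev(A,B)$ fails with at most the stated probability. Assume that it holds, and let $[p_-,p_+]$ be the interval of $\eps$-optimal prices. It suffices to show that every $p>p_+$ is suspect and that no $p<p_-$ is.

If $p>p_+$, then \eqref{eq:good} and \eqref{eq:extrap} show that $x=p^*$ is a witness.

Now suppose that some $p<p_-$ is suspect, with witness $x$. Take $y=p^*$, let $s=S(y)/S(x)$, and define $d$ and $X$ as in Lemma~\ref{lem:gap}. Then $s\ge q_\alpha$, and $s\ge1-d$ because $y$ is optimal. The witness bounds $\hat S(y)/\hat S(x)$ from above, and \eqref{eq:good} bounds its reciprocal from above. The product of these bounds is at least one. With Lemma~\ref{lem:gap}, this gives
\begin{align*}
1&\le\big((1-B)G+A+B\big)\Big(\frac{1+B}s+A-B\Big)\\
&\le\Big(\frac{1-B}{1+X}+\frac{A+B}s\Big)\big(1+B(1-s)+As\big)\\
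&\le\Big(1+A+\frac{(A+B)d}s-\frac{(1-B)X}{1+X}\Big)(1+A+Bd).
\end{align*}
Two positive numbers with product at least $1$ have sum at least $2$. Hence
\begin{equation}\label{eq:key}
\frac{(1-B)X}{1+X}\le2A+Bd+\frac{(A+B)d}s .
\end{equation}
The left side is at least $\alpha d^2/8$, and the right side is $O(\eps+d\sqrt\eps)$. So $d=O(\sqrt\eps)$ and $s=1-O(\sqrt\eps)$. Substituting these estimates into \eqref{eq:key} yields
\[
4\eps+\alpha d^2/2\le2A+2Bd+O(\eps^{3/2}).
\]
But $2Bd-\alpha d^2/2\le2B^2/\alpha=\frac43\eps$, and $2A=\frac83\eps-2\eps^{5/4}$. We obtain $2\eps^{5/4}\le O(\eps^{3/2})$, which is false for small $\eps$.
\end{proof}

\subsection{Regular Upper Bound}

\begin{theorem}\label{thm:regub}
As $(\eps,\delta)\to(0,0)$, we have $m_0(\eps,\delta)\le(1+o(1))\frac{2^{14}}{3^9}\eps^{-3}\ln\frac1\delta$.
\end{theorem}

Here we use a confidence set. Fix a positive $V<3^9/2^{13}$ and an integer $k\ge25$, and let $\eps\le1/k$. Given the samples, call a regular distribution \emph{plausible} if
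\[
\hat S(p)=S(p)+\eps^2\,w(S(p)/\eps)\qquad\text{for all }p,
\]
for some function $w$ on $[0,1/\eps]$ with $w(0)=0$ and the following properties:
\begin{enumerate}
\item[(a)] $k\sum_{j=1}^{k^2}\big(w(\frac jk)-w(\frac{j-1}k)\big)^2\le V$;
\item[(b)] $|w(t)-w(\frac jk)|\le k^{-1/4}$ for $1\le j\le k^2$ and $t\in[\frac{j-1}k,\frac jk]$;
\item[(c)] $|w(t)|\le50+t/20$ for all $t$.
\end{enumerate}

\begin{lemma}\label{lem:plaus}
For every $\eta\in(0,1)$ and all small enough $\eps$, the true distribution is plausible except with probability at most $C_{k,\eta}\exp(-(1-\eta)^3\,m\eps^3V/2)$.
\end{lemma}

\begin{lemma}\label{lem:meet}
The integer $k$ can be chosen, depending only on $V$, so that the following holds for all small enough $\eps$ and all lists of samples. Any two plausible distributions have a common $\eps$-optimal price.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:reg}. The second reduces to the following inequality, which is the source of the constant. Here $r_1$ and $r_2$ are rescaled revenue curves that each lose one unit at $t_0$, in opposite directions.

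\begin{lemma}\label{lem:var}
Let $t_1\ge0$ and $t_1+1\le t_0<t_2$. Let $r_1,r_2$ be concave on $(t_1,\infty)$, with $r_1(t_2)-r_1(t_0)\ge1$ and $r_2(t_1+)-r_2(t_0)\ge1$. Then
\[
\int_{t_1}^{t_2}t^2\,(r_1'-r_2')^2\,dt\ge3^9/2^{11}.
\]
\end{lemma}

\begin{proof}
Translating $t_1$ to $0$ and then shrinking $t_0$ to $1$ can only decrease the integral. So assume $t_1=0$, $t_0=1$, and $t_2=T$. Put $u=\min\{T,3/2\}$ and
\[
\psi(t)=3(u-1)t^2/u^3\ \text{ on }(0,u],\qquad\psi(t)=1\ \text{ on }(u,T].
\]
Then $\psi$ is nondecreasing, $\psi\le1$, and $\int_0^T\psi=T-1$.

The function $\psi-\mathbf 1_{(1,T)}$ has integral zero and changes sign once, from positive to negative. Since $r_1'$ is nonincreasing, $\int_0^T\psi r_1'\ge\int_1^Tr_1'\ge1$.

The function $-r_2'$ is nondecreasing and has average at least $1$ on $(0,1)$, so it is at least $1$ on $(1,T)$. Chebyshev's integral inequality on $(0,1)$ then gives $\int_0^T\psi\cdot(-r_2')\ge\int_0^T\psi=T-1$.

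Thus $\int_0^T\psi\,(r_1'-r_2')\ge T$. By Cauchy--Schwarz, the integral in the lemma is at least
\[
\frac{T^2}{\int_0^T\psi^2/t^2\,dt}=
\begin{cases}
T^5/(3(T-1)^2)&\text{if }T\le3/2,\\
9T^3/(8T-9)&\text{if }T\ge3/2.
\end{cases}
\]
This function decreases up to $T=27/16$ and increases afterwards. Its minimum is $3^9/2^{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regub}]
For each plausible distribution, take its smallest $\eps$-optimal price $p_-$. Post the supremum of these prices, or $0$ if no distribution is plausible.

The supremum is finite. Indeed, concavity of the revenue curve gives $(1-\eps)R^*=R(p_-)\ge(1-S(p_-))R^*$, so $S(p_-)\ge\eps$. Then $\hat S(p_-)>0$ by (c), so $p_-$ is at most the largest sample.

By Lemma~\ref{lem:meet}, the posted price is $\eps$-optimal for every plausible distribution. By Lemma~\ref{lem:plaus}, it therefore suffices that
\[
m\ge\frac{2\ln(C_{k,\eta}/\delta)}{(1-\eta)^3\,V\eps^3}.
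\]
Let $(\eps,\delta)\to(0,0)$, and then let $\eta\to0$ and $V\to3^9/2^{13}$.
\end{proof}

\section{High-Confidence Lower Bounds}

This section proves the matching lower bounds, which complete the proof of Theorem~\ref{thm:pac}.

\subsection{Lower Bound Framework: Testing from a Midpoint}

We use two distributions with no common $\eps$-optimal price. To obtain the right constant, we run the strategy on a third distribution halfway between them and then change the measure.

\begin{lemma}\label{lem:com}
Consider a sequence of pairs $D,D_0$ with $dD=(1+\xi)\,dD_0$ and $\sup|\xi|\to0$, and put $I=\E_{D_0}\xi^2$. Suppose that an event, determined by $m$ samples and independent randomness, has probability at least $1/2$ under $D_0$ and at most $\delta$ under $D$, where $\delta\to0$. Then $m\ge(2-o(1))\ln(1/\delta)/I$.
\end{lemma}

\begin{proof}
Under $D_0$, the variable $\ln(1+\xi)$ has mean $-(1+o(1))I/2$ and variance at most $(1+o(1))I$. By Chebyshev's inequality, the log-likelihood ratio of the sample is at least $-(1+o(1))mI/2-3\sqrt{mI}$ with probability at least $3/4$. Intersecting with the given event,
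\[
\delta\ge\tfrac14\exp\big(-(1+o(1))mI/2-3\sqrt{mI}\big).\qedhere
\]
\end{proof}

For $\alpha>0$, all of our hard instances come from one construction. It plants a prescribed loss function in a short window of prices.

\begin{lemma}\label{lem:embed}
Fix $\alpha\in(0,1]$ and finitely many Lipschitz functions $g$ on $[0,T]$, one of which is called $g_0$. For small $\tau>0$, put $p(t)=1+\tau t/\sqrt\alpha$. There are distributions $D_g$ with the following properties as $\tau\to0$, where implied constants may depend on the family.
\begin{enumerate}
\item[(i)] If $g(t)-t^2/2$ is convex, then $D_g\in\D_\alpha$.
\item[(ii)] Below $p(0)$ we have $(\ln R_g)'\ge\tau$, and above $p(T)$ the revenue $R_g$ decreases. For $t\in[0,T]$ we have $S_g(p(t))\to q_\alpha$ and, almost everywhere, $\frac d{dt}\ln R_g(p(t))=-\tau^2g'(t)+O(\tau^3)$.
\item[(iii)] We have $dD_g=(1+\xi_g)\,dD_{g_0}$, where $\sup|\xi_g|=O(\tau)$ and
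\[
\E_{D_{g_0}}[\xi_g\xi_h]=\frac{\tau^3}{\kappa_\alpha}\Big(\int_0^T(g'-g_0')(h'-g_0')\,dt+o(1)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $|g'(t)-t|\le M$ for all $g$ in the family. Define $u=u_g$ on $[0,\infty)$ by $u(1)=0$ and
\[
u'=1-M\tau\ \text{ below }1,\qquad u'(p(t))=1+\tau\sqrt\alpha\,(g'(t)-t),\qquad u'=1+M\tau\ \text{ above }p(T).
\]
Let $S_g(p)=\Gamma^{-1}(u(p))/\Gamma^{-1}(u(0))$. If $g(t)-t^2/2$ is convex, then so is $u$, which proves (i). Since $u(0)=-1+M\tau$, we have $S_g(p(t))\to1/\Gamma^{-1}(-1)=q_\alpha$.

The hazard rate is $u'/(1+\lambda u)$, so
\[
(\ln R_g)'(p)=\frac{1+\lambda u-pu'}{p\,(1+\lambda u)} .
\]
Below $1$, the numerator is $M\tau+\alpha(1-M\tau)(1-p)$ and the denominator lies in $(0,1]$. Above $p(T)$ we have $0\le u\le(p-1)u'$, so the numerator is at most $1-u'<0$. In the window $u=p-1+O(\tau^2)$, so the numerator is $-\tau\sqrt\alpha\,g'(t)+O(\tau^2)$. This proves (ii).

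The density is $S_g\,u'/(1+\lambda u)$, and $u_g-u_{g_0}=O(\tau^2)$ uniformly. So $\xi_g$ is zero below the window, is $O(\tau^2)$ above it, and equals $\tau\sqrt\alpha\,(g'-g_0')+O(\tau^2)$ inside it. The mass element in the window is $(1+o(1))\,q_\alpha\tau\,dt/\sqrt\alpha$. This proves (iii).
\end{proof}

\subsection{Applications}

\paragraph{MHR and $\alpha$-Strongly Regular Lower Bound.}
The two hard distributions have their monopoly prices at opposite ends of the window.

\begin{theorem}\label{thm:lb}
For $\alpha\in(0,1]$, we have $m_\alpha(\eps,\delta)\ge(1-o(1))\frac{3\sqrt6}{16}\kappa_\alpha\eps^{-3/2}\ln\frac1\delta$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:embed} with $T=2$, $g_0=(t-1)^2/2$, and $g_\pm=g_0\pm2t$. Every price $p\ge p(1)$ has loss at least $\frac32\tau^2-O(\tau^3)$ under $D_{g_+}$. The same holds for every $p\le p(1)$ under $D_{g_-}$. Choose $\tau^2=(\frac23+o(1))\eps$ so that this loss exceeds $\eps$.

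Under $D_{g_0}$, any strategy posts a price on one of these two sides with probability at least $1/2$. Apply Lemma~\ref{lem:com} with the distribution for which that side is wrong. By (iii), $I=(8+o(1))\tau^3/\kappa_\alpha$. Finally, $2/(8(2/3)^{3/2})=3\sqrt6/16$.
\end{proof}

\paragraph{Regular Lower Bound.}
As in~\cite{HMR}, we perturb the distribution with $S(p)=1/(1+p)$. Our perturbation is the equality case of Lemma~\ref{lem:var}.

\begin{theorem}
We have $m_0(\eps,\delta)\ge(1-o(1))\frac{2^{14}}{3^9}\eps^{-3}\ln\frac1\delta$.
\end{theorem}

\begin{proof}
Let $T=27/16$ and $\tau=\eps+\eps^2$. Put $\Delta(t)=2T^2\int_t^T\min\{4/9,s^{-2}\}\,ds$ for $t\le T$, and $\Delta(t)=0$ for $t>T$. Then $\Delta$ is convex, $\Delta'\le-2$ on $(0,T)$, and
\[
\Delta(1)=T,\qquad\int_0^T(\Delta+t\Delta')^2\,dt=\int_0^Tt^2\Delta'^2\,dt=2T^3=3^9/2^{11}.
\]
For $\theta\in\{0,\frac12,1\}$, let $D^\theta$ be the regular distribution with revenue curve $\rho_\theta(q)=1-q-\theta\tau\Delta(q/\tau)$. Its sale probability $q=S_\theta(p)$ solves
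\begin{equation}\label{eq:implicit}
(1+p)\,q=1-\theta\tau\Delta(q/\tau).
\end{equation}
Under $D^0$, every price $p\le1/\tau-1$ has loss at least $\tau$. Under $D^1$, every higher price sells with probability at most $\tau$. Since $\rho_1$ increases on $(0,\tau T)$, is at most $1$, and satisfies $\rho_1(\tau T)-\rho_1(\tau)=\tau$, such a price also has loss at least $\tau$.

Write $t=1/(\tau(1+p))$. The three densities agree for $t>T$. For $t<T$, differentiating \eqref{eq:implicit} and using that $\Delta'$ is Lipschitz on $(0,T)$ gives
\[
(1+p)^2f_\theta(p)=1-\theta\tau\big(\Delta(t)+t\Delta'(t)\big)+O(\tau^2).
\]
So, relative to the midpoint $D^{1/2}$, both $D^0$ and $D^1$ have $I=(1+o(1))\frac{\tau^3}4\cdot\frac{3^9}{2^{11}}$. We conclude with Lemma~\ref{lem:com}, as in the previous proof.
\end{proof}

\paragraph{Lower Bound for the Empirical Reserve.}
The empirical reserve can be misled by a sample whose revenue function is nearly flat near its peak, although no distribution in $\D_\alpha$ has that shape.

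\begin{theorem}\label{thm:erm}
Let $\alpha\in(0,1]$. Suppose that the empirical reserve with $m$ samples is $\eps$-optimal with probability at least $1-\delta$ for all $D\in\D_\alpha$. Then, as $(\eps,\delta)\to(0,0)$,
\[
m\ge(1-o(1))\,\frac3{\sqrt2}\,\kappa_\alpha\,\frac{\ln(1/\delta)}{\eps^{3/2}}=\Big(\frac8{\sqrt3}-o(1)\Big)\,m_\alpha(\eps,\delta).
\]
\end{theorem}

\begin{proof}
Fix a small $\eta>0$. Apply Lemma~\ref{lem:embed} with $T=1$, $g=t^2/2$, $g_0=-\eta t$, and $\tau^2=2\eps/(1-2\eta)^2$. No price above $p(1-\eta)$ is $\eps$-optimal for $D_g\in\D_\alpha$.

We claim that under $D_{g_0}$, the empirical reserve exceeds $p(1-\eta)$ with probability tending to one. Take $p(1)$ as the anchor and rescale it to $1$. By (ii), there is $c_\eta>0$ such that every price $p$ up to the rescaled $p(1-\eta)$ satisfies
\[
1-p\ge c_\eta\tau\qquad\text{and}\qquad1-R(p)/R(1)\ge c_\eta\tau(1-p).
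\]
Take $B=c_\eta\tau/8$ and $A=c_\eta^2\tau^2/8$. On $\Ev(A,B)$, inequality \eqref{eq:rev} gives $\hat R(p)<\hat R(1)$ for all these prices. Theorem~\ref{thm:lb} shows that $m\tau^3\to\infty$, so Lemma~\ref{lem:anchor} proves the claim.

Now apply Lemma~\ref{lem:com} with $I=(1+o(1))\,\tau^3\kappa_\alpha^{-1}\int_0^1(t+\eta)^2dt$, and let $\eta\to0$.
\end{proof}

\section{Expected Revenue Regime: A Brownian Limit}\label{sec:exp}

We now prove Theorem~\ref{thm:exp}. Throughout, $W$ is a standard Brownian motion.

\begin{definition}\label{def:game}
Let $\mathcal G_T$ be the set of Lipschitz functions $g$ on $[0,T]$ for which $g(t)-t^2/2$ is convex. A function $g$ is drawn from a finitely supported prior $\pi$ on $\mathcal G_T$. A player observes $Y(t)=g(t)-g(0)+W(t)$ on $[0,T]$, chooses $a\in[0,T]$, and pays $g(a)-\min g$. Let $r(\pi)$ be her least possible expected payment. We set $\gamma=\sup_{T,\pi}r(\pi)$.
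\end{definition}

The theorem is the combination of the next three lemmas.

\begin{lemma}
We have $0.135<\gamma<0.396$.
\end{lemma}

\begin{proof}
For the lower bound, let $z=2^{-1/3}$ and translate the interval to $[-z,z]$. Take $g(t)=(t-\varsigma z)^2/2$ with a uniformly random sign $\varsigma$. Since $2z^3=1$, the observation is equivalent to $\varsigma+Z$ with $Z$ standard normal. The posterior variance of $\varsigma$ is $\operatorname{sech}^2(\varsigma+Z)$. Using $\operatorname{sech}x\ge e^{-x^2/2}$,
\[
r(\pi)=\frac{z^2}2\,\E\operatorname{sech}^2(\varsigma+Z)=\frac{z^2}2\,e^{-1/2}\,\E\operatorname{sech}Z\ge\frac{2^{-5/3}}{\sqrt{2e}}>0.135 .
\]

For the upper bound, let the player minimize $Y$. Fix $g$, and translate it so that it is defined on an interval $J\ni0$ with $g(0)=\min g=0$. By symmetry, we may view her choice $a$ as the maximizer of $W-g$ on $J$, where $W$ is now two-sided. This maximizer is almost surely unique, by the Cameron--Martin theorem. Hence the function $\Phi(s)=\E\max_J(sW-g)$ has right derivative $\E W(a)$ at $s=1$.

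For $s>1$, put $\mu=s^{-2}$. Brownian scaling and $J\subseteq s^2J$ give $\Phi(s)\ge\E[W(a)-g(\mu a)]$. Strong convexity gives $g(\mu a)\le\mu g(a)-\mu(1-\mu)a^2/2$. Together,
\[
\Phi(s)-\Phi(1)\ge(1-\mu)\,\E[g(a)+\mu a^2/2].
\]
Divide by $s-1$ and let $s\downarrow1$, to get $\E W(a)\ge\E[2g(a)+a^2]$. Therefore
\[
\E g(a)\le\tfrac12\,\E\max_{t\in\mathbb R}\big(W(t)-t^2\big)=2^{-4/3}\,\E\max_{t\in\mathbb R}\big(W(t)-t^2/2\big).
\]
The last expectation equals $0.99619\ldots$~\cite{JLM}, so $\gamma<0.396$.
\end{proof}

\begin{lemma}
For $\alpha\in(0,1]$, we have $\ell_\alpha(m)\ge(\gamma-o(1))(\kappa_\alpha/m)^{2/3}$.
\end{lemma}

\begin{proof}
Fix $T$ and $\pi$. Apply Lemma~\ref{lem:embed} to the support of $\pi$, with $\tau=(\kappa_\alpha/m)^{1/3}$. By (ii), we may assume that the strategy posts a price $p(t)$ with $t\in[0,T]$. The loss of this price under $D_g$ is $\tau^2(g(t)-\min g+o(1))$. Let $\Lambda_g=\prod_i(1+\xi_g(v_i))$. Averaging over $\pi$,
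\[
\tau^{-2}\ell_\alpha(m)\ge\E_{D_{g_0}}\Big[\min_t\sum_g\pi(g)\,\Lambda_g\,(g(t)-\min g)\Big]-o(1).
\]
By (iii), a second-order expansion of the logarithm, and the Lindeberg central limit theorem, the vector $(\ln\Lambda_g)_g$ converges in law to
\[
\Big(\int(g'-g_0')\,dW-\tfrac12\int(g'-g_0')^2\,dt\Big)_g .
\]
These are the log-likelihood ratios of the game in Definition~\ref{def:game}. The expression in brackets is a nonnegative continuous function of $(\Lambda_g)_g$, so its expectation has lower limit at least $r(\pi)$. Now take the supremum over $T$ and $\pi$.
\end{proof}

\begin{lemma}\label{lem:expub}
For $\alpha\in(0,1]$, we have $\ell_\alpha(m)\le(\gamma+o(1))(\kappa_\alpha/m)^{2/3}$.
\end{lemma}

The strategy has two stages. A small fraction of the samples selects a finite grid of prices. Typically every grid point has loss $O(m^{-2/3})$, and some grid point has much smaller loss. The remaining samples are then used to play a discrete version of the game on this grid. Appendix~\ref{app:exp} gives the proof.

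\begin{thebibliography}{99}
\small
\bibitem{ABB} A.~Allouah, A.~Bahamou, and O.~Besbes. Pricing with samples. \emph{Operations Research}, 70(2):1088--1104, 2022.
\bibitem{BGMM} M.~Babaioff, Y.~A. Gonczarowski, Y.~Mansour, and S.~Moran. Are two (samples) really better than one? In \emph{EC}, 2018.
\bibitem{CR} R.~Cole and T.~Roughgarden. The sample complexity of revenue maximization. In \emph{STOC}, 2014.
\bibitem{DRY} P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. In \emph{EC}, 2010.
\bibitem{DL} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. \emph{Annals of Statistics}, 19, 1991.
\bibitem{GHZ} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. In \emph{STOC}, 2019.
\bibitem{HKMV} S.~Hanneke, A.~Kalavasis, S.~Moran, and G.~Velegkas. On the learning curves of revenue maximization. arXiv:2604.26922, 2026.
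\bibitem{HMS} J.~Hartline, V.~Mirrokni, and M.~Sundararajan. Optimal marketing strategies over social networks. In \emph{WWW}, 2008.
\bibitem{HMR} Z.~Huang, Y.~Mansour, and T.~Roughgarden. Making the most of your samples. \emph{SIAM Journal on Computing}, 47(3):651--674, 2018. arXiv:1407.2479.
\bibitem{JLM} S.~Janson, G.~Louchard, and A.~Martin-L\"of. The maximum of Brownian motion with parabolic drift. \emph{Electronic Journal of Probability}, 15, 2010. arXiv:1002.0497.
\bibitem{JTWZ} Y.~Jin, W.~Tang, Y.~Wang, and M.~Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982, 2026.
\bibitem{KP} J.~Kim and D.~Pollard. Cube root asymptotics. \emph{Annals of Statistics}, 18, 1990.
\bibitem{KLN} P.~Kleer, J.~van Leeuwaarden, and D.~Noordenbos. Personalised versus posted pricing from samples. arXiv:2609.28181, 2026.
\bibitem{Str} V.~Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z.~Wahrscheinlichkeitstheorie verw.\ Gebiete}, 3, 1964.
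\bibitem{vdV} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{vPZ} B.~P.~G. van Parys and B.~Zwart. Optimal estimators for heavy-tailed mean estimation via convex analysis. arXiv:2606.27899, 2026.
\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:ub}}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:plaus}]
Take $w(t)=\eps^{-2}(\hat U(\eps t)-\eps t)$ and put $n=m\eps^3$. Note that $V/2<5/4$.

For (b), apply Lemma~\ref{lem:line} at each $q_0=\eps j/k$, with $a=\eps^2k^{-1/4}/2$ and $b=\eps k^{3/4}/2$. The failure probability is at most $8k^2e^{-n\sqrt k/4}\le8k^2e^{-5n/4}$. For (c), apply it with $q_0=0$, $a=50\eps^2$, and $b=\eps/20$. The failure probability is at most $8e^{-2n}$.

For (a), let $X_j=\sqrt k\,(w(\frac jk)-w(\frac{j-1}k))$. There is a finite set of unit vectors, depending only on $k$ and $\eta$, such that $|X|^2>V$ implies $\langle z,X\rangle>(1-\eta)\sqrt V$ for some $z$ in the set. For a fixed $z$, let $\chi$ equal $\sqrt k\,z_j$ on $(\eps\frac{j-1}k,\eps\frac jk]$ and zero elsewhere. Then
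\[
\langle z,X\rangle=\frac1{m\eps^2}\sum_{i=1}^m\big(\chi(U_i)-\E\chi(U_i)\big),\qquad|\chi|\le\sqrt k,\qquad\E\chi(U_i)^2=\eps .
\]
By Bernstein's inequality,
\[
\Pr\big[\langle z,X\rangle>(1-\eta)\sqrt V\big]\le\exp\Big(-\frac{(1-\eta)^2\,nV}{2\,(1+O(\eps\sqrt k))}\Big).
\]
A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
If the lemma is false, there is a sequence of counterexamples with $k\to\infty$ and $\eps\le1/k$. Each consists of two plausible distributions $D_1,D_2$, with functions $w_1,w_2$, and a price $p$ strictly between their $\eps$-optimal intervals. Say that the interval of $D_1$ is the lower one. Then there are $x<p<y$ with
\[
R_1(p)\le(1-\eps)R_1(x)\qquad\text{and}\qquad R_2(p)\le(1-\eps)R_2(y).
\]
Since the superlevel sets of $R_2$ are intervals, $R_2(x)\le R_2(p)$. Scale prices so that $R_2(p)=1$. Put
\[
t_1=S_2(y)/\eps,\qquad t_0=S_2(p)/\eps,\qquad t_2=S_2(x)/\eps,\qquad r_i(t)=(\rho_i(\eps t)-1)/\eps .
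\]

\emph{Comparing the two distributions.}
For any price $v$, let $t=S_2(v)/\eps$ and $t'=S_1(v)/\eps$. Both distributions are plausible for the same samples, so
\begin{equation}\label{eq:same}
t'-t=\eps\,(w_2(t)-w_1(t')).
\end{equation}
By (c), $|t'-t|\le\eps(100+(t+t')/20)$. Hence, when $t>0$,
\begin{equation}\label{eq:ratio}
\Big|\frac{R_1(v)}{R_2(v)}-1\Big|=\Big|\frac{t'}t-1\Big|\le\frac\eps9\Big(1+\frac{1000}t\Big).
\end{equation}

\emph{Boundedness.}
The ratio $R_1/R_2$ is larger at $x$ than at $p$ by a factor of at least $1+\eps$. Since $t_2\ge t_0$, inequality \eqref{eq:ratio} forces $t_0\le1000$.

We have $r_2(t_0)=0$ and $r_2(t_1)\ge1$, so $\rho_2(q)\le1$ for $q\ge\eps t_0$. Concavity and $\rho_2(1)\ge0$ give $\rho_2'(q)\ge-1/(1-q)$ for these $q$, and slopes further to the left are no smaller. Thus
\begin{equation}\label{eq:slope}
r_2'\ge-1-o(1)\quad\text{on bounded sets}.
\end{equation}
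In particular $t_0-t_1\ge1-o(1)$.

Now \eqref{eq:ratio} shows that $R_1(x)\ge R_1(p)=1+O(\eps)$, and then that $R_2(x)\ge1-O(\eps)$. So $r_2(t_2)\ge-O(1)$. On the other hand, concavity gives $r_2(t_2)\le-(t_2-t_0)/(t_0-t_1)$. Therefore $t_2$ is bounded too.

\emph{Passing to the limit.}
Take a subsequence along which $t_0,t_1,t_2$ converge. We use the same symbols for all limits. By concavity and \eqref{eq:slope}, the functions $r_2$ are uniformly bounded on compact subsets of $(t_1,\infty)$. By \eqref{eq:ratio}, so are the functions $r_1$. Along a further subsequence, both converge locally uniformly on $(t_1,\infty)$ to concave functions. The limits satisfy the hypotheses of Lemma~\ref{lem:var}. Here \eqref{eq:slope} is what ensures $r_2(t_1+)\ge1$.

By (a), the piecewise linear interpolant of $w_i$ on $[0,k]$ has squared derivative of integral at most $V$. By (b), it is uniformly close to $w_i$. So, along a further subsequence, each $w_i$ converges locally uniformly to an absolutely continuous function with $w_i(0)=0$ and $\int_0^\infty w_i'^2\le V$.

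Before taking limits, \eqref{eq:same} gives $r_1(t')-r_2(t)=R_2(v)\,(w_2(t)-w_1(t'))/t$. In the limit, therefore, $r_1-r_2=w/t$ with $w=w_2-w_1$. It follows that
\[
\int_{t_1}^{t_2}t^2(r_1'-r_2')^2\,dt\le\int_0^{t_2}\Big(w'-\frac wt\Big)^2dt=\int_0^{t_2}w'^2\,dt-\frac{w(t_2)^2}{t_2}\le4V<\frac{3^9}{2^{11}} .
\]
The equality uses $(w'-w/t)^2=w'^2-(w^2/t)'$, together with $w(t)^2/t\le\int_0^tw'^2\to0$ as $t\to0$. This contradicts Lemma~\ref{lem:var}.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:exp}}\label{app:exp}

\subsection*{A Discrete Game}

Fix $\zeta,M>0$ and an integer $N\ge1$. Let $\Theta$ be the set of vectors $(\theta_0,\dots,\theta_N)\in[0,M]^{N+1}$ whose second differences are all at least $\zeta^2$. A player observes
\begin{equation}\label{eq:disc}
y_j=\theta_j-\theta_{j-1}+\sqrt\zeta\,Z_j\qquad(1\le j\le N),
\end{equation}
where the $Z_j$ are independent standard normals. She chooses an index $j$ and pays $\theta_j-\min\theta$.

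\begin{lemma}\label{lem:disc}
There is a randomized rule whose choice probabilities are continuous in $y$ and whose expected payment is at most $\gamma+\zeta^2$ for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Given $\theta$, let $g(j\zeta)=\theta_j$, and let $g(t)-t^2/2$ be linear between grid points. Then $g\in\mathcal G_{N\zeta}$. For functions of this form, the increments of $Y$ along the grid are a sufficient statistic, and they have law \eqref{eq:disc}. Rounding an action $a$ randomly to a neighboring grid point, with mean $a$, raises the expected value of $g$ by at most $\zeta^2/8$. Also $\min\theta\ge\min g$. So every finitely supported prior on $\Theta$ has Bayes risk at most $\gamma+\zeta^2/8$.

For a finite $\Theta'\subseteq\Theta$, the risk vectors of randomized rules form a convex set. By the minimax theorem, some rule has risk at most $\gamma+\zeta^2/4$ on all of $\Theta'$. Payments are bounded, and the law of $y$ is uniformly continuous in $\theta$ in total variation. So if $\Theta'$ is a fine enough net, this rule has risk at most $\gamma+\zeta^2/2$ on $\Theta$.

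Finally, add independent Gaussian noise of small variance to $y$ before applying the rule. This makes the choice probabilities continuous and changes the risks by an arbitrarily small amount.
\end{proof}

\subsection*{The Pilot Stage}

Fix $\eta\in(0,1/4)$, and put $\tau=\big(\kappa_\alpha/((1-2\eta)m)\big)^{1/3}$. The stage has a large parameter $K$ and a small parameter $\zeta\le\eta$. Compute $\hat S$ and $\hat R$ from the first $\lceil\eta m\rceil$ samples.

Call a price \emph{admissible} if $\hat S(p)\ge q_\alpha/2$, and let $\hat p$ maximize $\hat R$ among admissible prices. An admissible price is a \emph{candidate} if $\hat R(p)\ge(1-K\tau^2)\hat R(\hat p)$. Let $h=\hat p\,\zeta\tau/\sqrt\alpha$. The \emph{grid} consists of the points of $\hat p+h\mathbb Z$ that lie in the convex hull of the candidates. Let $\Lambda^+$ and $\Lambda^-$ be the largest and smallest values of $L/\tau^2$ on the grid.

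\begin{lemma}\label{lem:pilot}
There are $K,\zeta,M$, depending only on $\alpha$ and $\eta$, such that for all large $m$ and all $D\in\D_\alpha$,
\[
\E[\Lambda^+\mathbf 1_{\{\Lambda^+>M\}}]\le\eta\qquad\text{and}\qquad\E[\Lambda^-\mathbf 1_{\{\Lambda^+\le M\}}]\le\eta .
\]
\end{lemma}

\begin{proof}
Scale so that $p^*=1$, and use this price as the anchor. Suppose that $\Ev(A,B)$ holds with $A\le B\le q_\alpha/8$. Then $1$ is admissible. An admissible $p>1$ satisfies $q_\alpha/2\le\hat\sigma(p)\le1/p+q_\alpha/4$, so $p\le4/q_\alpha$. By Lemma~\ref{lem:basic}, every admissible price therefore has $L(p)\ge c(p-1)^2$.

Take $A=u\tau^2$ and $B=\sqrt u\,\tau$, where $0<u\le(q_\alpha/8)^2\tau^{-2}$. By Lemma~\ref{lem:anchor}, \eqref{eq:rev}, and the AM--GM inequality, with probability at least $1-10e^{-c\eta u^{3/2}}$ the price $1$ is admissible and
\begin{equation}\label{eq:pilot}
\hat R(p)/\hat R(1)\le1-L(p)/4+C_1u\tau^2\qquad\text{for all admissible }p,
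\end{equation}
where $C_1$ depends only on $\alpha$.

If $u\ge K$, then \eqref{eq:pilot} bounds the loss of every candidate by $C_2u\tau^2$, where $C_2=4(C_1+1)$. The same bound holds on the convex hull of the candidates. So $\Pr[\Lambda^+>C_2u]\le10e^{-c\eta u^{3/2}}$ for these $u$. Also $\Lambda^+\le\tau^{-2}$ always. Put $M=C_2K$. Integrating the tail bound proves the first claim when $K$ and $m$ are large.

For the second claim, suppose that $\Lambda^+\le M$, that \eqref{eq:pilot} holds with $u=K/C_1$, and that $\Ev(A,B)$ holds with $A=\zeta^{1/4}\tau^2$ and $B=\zeta^{-1/2}\tau$. Then $1$ is a candidate. So the grid contains a point $p=1+\mu(\hat p-1)$ with $0\le\mu\le1$ and $\mu|\hat p-1|\le h$.

The function $R^*/S(p)-p=pL(p)/(1-L(p))$ is convex and vanishes at $1$. Since $L(\hat p)\le M\tau^2$ and $\hat p=1+o(1)$, this gives $L(p)\le2\mu L(\hat p)$ for large $m$. Inequality \eqref{eq:rev} at $\hat p$ gives $L(\hat p)\le2A+4B|\hat p-1|$. Hence $L(p)\le4A+8Bh\le C\zeta^{1/4}\tau^2$. Allowing for the two exceptional events,
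\[
\E[\Lambda^-\mathbf 1_{\{\Lambda^+\le M\}}]\le C\zeta^{1/4}+10\,C_2K\big(e^{-c\eta K^{3/2}}+e^{-c\eta\zeta^{-1/4}}\big).
\]
Choose $K$ large, and then $\zeta$ small.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:expub}}

Let the grid be $p_0<\dots<p_N$. If $N=0$, post $p_0$. Otherwise, among the unused samples that are at least $p_0$, keep the first
\[
k=\lfloor(1-2\eta)q_\alpha m\rfloor=\lfloor\tau^{-3}/\sqrt\alpha\rfloor .
\]
Fixing this number makes the noise level the same for all distributions. Let $\tilde s_j$ be the fraction of the kept samples that are at least $p_j$, and put
\[
y_j=\tau^{-2}\ln\frac{p_{j-1}\,\tilde s_{j-1}}{p_j\,\tilde s_j}.
\]
Post the grid point chosen by the rule of Lemma~\ref{lem:disc}, with parameters $\zeta,M,N$. If there are too few samples to keep, or if $\tilde s_N=0$, post $\hat p$.

We claim that, conditionally on any pilot outcome with $\Lambda^+\le M$, the expected loss is at most
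\begin{equation}\label{eq:cond}
\big(\Lambda^-+\gamma+\zeta^2+o(1)\big)\tau^2,
\end{equation}
uniformly over $D$ and the pilot outcome.

For such an outcome, Lemma~\ref{lem:basic} shows that all grid points equal $(1+O(\tau))p^*$. (From here on, implied constants may depend on $\eta$.) So $N$ is bounded, and $\theta_j=L(p_j)/\tau^2$ lies in $[0,M]$. By compactness, it suffices to prove \eqref{eq:cond} along sequences of distributions and pilot outcomes for which $m\to\infty$, $N\ge1$ is constant, and $\theta$ converges to some $\theta^\infty$.

First we check that $\theta^\infty\in\Theta$. Let $s_j=S(p_j)/S(p_0)$ and $d_j=jh/p_0$. Then
\[
s_j=\frac1{1+d_j}\cdot\frac{1-\tau^2\theta_j}{1-\tau^2\theta_0},\qquad\text{so}\qquad
\Gamma(s_j)=d_j-\frac\alpha2d_j^2+\tau^2(\theta_j-\theta_0)+O(\tau^3).
\]
The sequence $\Gamma(s_j)$ is convex in $j$, and $\alpha(h/p_0)^2=(1+o(1))\zeta^2\tau^2$. So the second differences of $\theta^\infty$ are at least $\zeta^2$.

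Next we find the limiting law of $y$. Since $S(p_0)=R(p_0)/p_0\ge q_\alpha-o(1)$, there are enough samples with probability $1-o(1)$. In that case the kept samples are independent draws from $D$ conditioned on $v\ge p_0$. Each cell $[p_{j-1},p_j)$ has conditional probability $s_{j-1}-s_j=(1+o(1))\zeta\tau/\sqrt\alpha$. By the central limit theorem, the variables
\[
\tau^{-2}\big((\tilde s_{j-1}-\tilde s_j)-(s_{j-1}-s_j)\big),\qquad1\le j\le N,
\]
converge jointly to independent centered normals. Their variance is the limit of $\tau^{-4}(s_{j-1}-s_j)/k$, which is $\zeta$. We also have $s_j=1-O(\tau)$ and
\[
\ln\frac{p_{j-1}s_{j-1}}{p_js_j}=\tau^2(\theta_j-\theta_{j-1})+O(\tau^4).
\]
Expanding the logarithm in the definition of $y_j$ shows that $y$ converges in law to \eqref{eq:disc} with parameter $\theta^\infty$. The choice probabilities of the rule are continuous, so \eqref{eq:cond} follows from Lemma~\ref{lem:disc}.

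The posted price always lies on the grid, so its loss never exceeds $\Lambda^+\tau^2$. Combining \eqref{eq:cond} with Lemma~\ref{lem:pilot},
\[
\ell_\alpha(m)\le\big(\gamma+2\eta+\eta^2+o(1)\big)\Big(\frac{\kappa_\alpha}{(1-2\eta)m}\Big)^{2/3}.
\]
Letting $\eta\to0$ proves the lemma. \qed

\end{document}
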